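\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The rigidity threshold with sliders]{A short proof of the rigidity threshold for random graphs with sliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take $n$ points in the plane, each one free with probability $q$ and confined to a line otherwise, and put bars along the edges of the random graph $G(n,c/n)$. Barr\'e, Lelarge and Mitsche found the value $c^*(q)$ at which a giant rigid component appears. They showed that this component is unique, and that it appears continuously exactly when $q\le 1/2$. We give a short, self-contained proof of these results and of the accompanying orientability threshold. It rests on two inequalities for the largest excess of edges over degrees of freedom in a set of vertices, and it uses no cores, branching processes or local weak limits.
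\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A point of the plane has two degrees of freedom. If it is attached to a \emph{slider}, that is, to a fixed line along which it may travel, it has only one. A bar between two points freezes their distance, and a system of points and bars is rigid when it cannot be deformed. For generic positions, rigidity is decided by counting edges in the underlying graph. This is due to Laman~\cite{Laman} when there are no sliders, and to Streinu and Theran~\cite{ST} in general.

Now let the bars be the edges of $G(n,c/n)$, and let each point be free with probability $q$. How large must $c$ be for a positive fraction of the points to form a rigid body? For $q=1$, Kasiviswanathan, Moore and Theran~\cite{KMT} showed that the answer is $c\simeq3.588$, the threshold for $2$-orientability computed in~\cite{CSW,FR}. Barr\'e, Lelarge and Mitsche~\cite{BLM} solved the problem for all $q$. We give new proofs of the following results of theirs:
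\begin{itemize}
\item A giant rigid component appears at an explicit value $c^*(q)$, and it is unique. The same holds for connected rigid blocks.
\item The transition is continuous for $q\le1/2$ and discontinuous for $q>1/2$.
\item The value $c^*(q)$ is also the threshold for $1.5$-orientability.
\end{itemize}
We do not address their results on the sizes of cores.

The proof in~\cite{BLM} obtains the threshold from a theorem of Lelarge~\cite{Lelarge}, which is based on local weak convergence. It also needs a long first moment computation to exclude small overloaded subgraphs, a series of structural lemmas, results from~\cite{KMT} and, for continuity, the size of an extended core. Local weak limits also underlie the work of Anantharam and Salez~\cite{AS} on densest subgraphs, and the recent work of Peled~\cite{Peled} on the rigidity transition without sliders in every dimension.

Here we study the largest excess of edges over degrees of freedom in a vertex set, together with the largest set $L$ attaining it. We bound this excess from below by interpolation, as in~\cite{Guerra,FL}, and from above by looking at the last vertex added, in the spirit of~\cite{ASS}. These two methods were combined by Coja-Oghlan, Erg\"ur, Gao, Hetterich and Rolvien~\cite{CEGHR} to find the rank of sparse random matrices, and $L$ is the analogue of their set of frozen variables. They need a pinning perturbation to remove correlations. We do not, because $L$ can only grow when a vertex is added, and the error term is just this growth, which telescopes. To pass to rigidity we add a few random edges, an idea taken from~\cite{KMT,BLM}; in our case one path on five vertices is enough. The only results we quote are the Edmonds--Rota construction of matroids, the Efron--Stein inequality and, for orientability alone, Hall's theorem.

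Section~\ref{sec:defs} contains the definitions, the theorems and the key lemma. Deterministic facts are collected in Section~\ref{sec:det}. We treat orientability in Section~\ref{sec:orient}, the rigidity threshold in Section~\ref{sec:rigid} and the nature of the transition in Section~\ref{sec:cont}. The key lemma is proved in Section~\ref{sec:key}.

\section{Definitions and statements of results}\label{sec:defs}

Graphs $G=(V,E)$ are finite and simple. Every vertex $v$ has a \emph{type} $w(v)\in\{1,2\}$, its number of degrees of freedom. For $S\subseteq V$, let $e(S)=e_G(S)$ be the number of edges of the induced subgraph $G[S]$, let $w(S)=\sum_{v\in S}w(v)$, and let $n_1(S)$ count the vertices of type $1$ in $S$. Put
\[
b(S)=\min\bigl(w(S),\,2|S|-3\bigr)=2|S|-\max\bigl(n_1(S),3\bigr).
\]
The following notions are those of~\cite{BLM}.

\begin{definition}
$G$ is \textbf{sparse} if $e(S)\le b(S)$ whenever $|S|\ge2$. It is \textbf{minimally rigid} if $|V|=1$, or if it is sparse and $|E|=b(V)$. It is \textbf{rigid} if some spanning subgraph is minimally rigid. A set $S$ is a (rigid) \textbf{block} if $G[S]$ is rigid, and a \textbf{connected block} if $G[S]$ is also connected. A \textbf{rigid component} is a block that is maximal under inclusion.
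\end{definition}

Fix $q\in[0,1]$ and $c>0$. In $G(n,c/n)$, the edges are present independently with probability $c/n$, and each vertex independently has type $2$ with probability $q$ and type $1$ otherwise. Let $R_n$ be the largest size of a block, and $R_n^C$ the largest size of a connected block. We write a.a.s.\ for ``with probability tending to $1$ as $n\to\infty$''.

Let $Q(\xi,j)=\PP(\Poi(\xi)\ge j)$ and
\[
\varphi(\xi)=(1-q)Q(\xi,1)+qQ(\xi,2),\qquad \psi(\xi)=(1-q)Q(\xi,2)+2qQ(\xi,3).
\]
The threshold $c^*=c^*(q)$ is defined as follows:
\begin{itemize}
\item if $q\le1/2$, then $c^*=1/(1-q)$;
\item if $q>1/2$, then $c^*=\xi^*/\varphi(\xi^*)$, where $\xi^*$ is the positive root of $\xi\varphi(\xi)=2\psi(\xi)$. Its existence and uniqueness are checked in Section~\ref{sec:orient}.
\end{itemize}
The main theorem is the following.

\begin{theorem}[\cite{BLM}]\label{thm:main}
Let $G=G(n,c/n)$.
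\begin{itemize}
\item[(a)] If $c>c^*$, there is $\alpha=\alpha(q,c)>0$ such that a.a.s.\ $R_n\ge R_n^C\ge\alpha n$.
\item[(b)] If $c<c^*$, then for every $\alpha>0$, a.a.s.\ $R_n^C\le R_n<\alpha n$.
\item[(c)] For every $c$ and every $\eps>0$, a.a.s.\ at most one rigid component, and at most one maximal connected block, has $\eps n$ or more vertices.
\end{itemize}
\end{theorem}

The second theorem describes how the giant component appears.

\begin{theorem}[\cite{BLM}]\label{thm:cont}
\leavevmode
\begin{itemize}
\item[(a)] If $q>1/2$, there is $\alpha=\alpha(q)>0$ such that for every $c>c^*$, a.a.s.\ $R_n\ge\alpha n$.
\item[(b)] If $q\le1/2$ and $\alpha>0$, then for every $c$ close enough to $c^*$, a.a.s.\ $R_n<\alpha n$.
\end{itemize}
\end{theorem}

A graph is \textbf{$1.5$-orientable} if its edges can be directed so that each vertex $v$ has in-degree at most $w(v)$.

\begin{theorem}[\cite{BLM}]\label{thm:orient}
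A.a.s., $G(n,c/n)$ is $1.5$-orientable if $c<c^*$, and is not $1.5$-orientable if $c>c^*$.
\end{theorem}

All three theorems will be deduced from the behavior of one quantity.

\begin{definition}
The \textbf{surplus} of $S\subseteq V$ is $\sigma(S)=\sigma_G(S)=e(S)-w(S)$. Let $D(G)=\max_S\sigma(S)\ge\sigma(\emptyset)=0$, and call $S$ \textbf{optimal} if $\sigma(S)=D(G)$. Let $L(G)$ be the union and $K(G)$ the intersection of all optimal sets.
\end{definition}

By Hall's theorem, $G$ is $1.5$-orientable if and only if $D(G)=0$; see~\cite{Hakimi}. We shall see in Lemma~\ref{lem:surplus} that $L(G)$ and $K(G)$ are optimal, and that $L$ grows with the graph.

With $W$ an independent random type, define for $\xi\ge0$
\[
F(\xi)=\E\bigl(\Poi(\xi)-W\bigr)^+,\qquad \Phi_c(\xi)=F(\xi)-\frac{\xi^2}{2c}.
\]
Given $p\in(0,1)$, give the positive integers independent random types and join each pair independently with probability $p$. Let $G_k$ be the graph induced on $\{1,\dots,k\}$, and put
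\[
D_k=D(G_k),\qquad X_k=p\,|L(G_k)|.
\]
Both sequences are nondecreasing in $k$. Here is the key lemma.

\begin{lemma}\label{lem:key}
For all $k\ge1$ and $\xi\ge0$,
\begin{align}
\E D_k&\ge k\,\Phi_{pk}(\xi)-\tfrac12\bigl(pk+(pk)^2\bigr),\label{eq:lower}\\
(1-p)\,\E D_k&\le k\,\E\,\Phi_{pk}(X_k)+k\,\E(X_k-X_{k-1})+\tfrac52\,\E X_k.\label{eq:upper}
\end{align}
\end{lemma}

\begin{remark}
Since $X_k$ is nondecreasing and at most $pk$, the increment in~\eqref{eq:upper} is negligible for most $k$. The two inequalities then force $X_k$ to be close to a maximizer of $\Phi_{pk}$. The threshold is the point where $\Phi_c$ starts taking positive values: we shall see that $c^*=\inf_{\xi>0}\xi^2/(2F(\xi))$.
\end{remark}

\section{Deterministic properties of blocks and surplus}\label{sec:det}

Adding a vertex $v$ to a set $S$ raises $b(S)$ by $1$ if $w(v)=1$ and $n_1(S)\ge3$, and by $2$ otherwise. So $b$ is nondecreasing and submodular. The same is then true of the function $f(J)=b(V(J))$ on sets $J$ of edges of a complete graph, where $V(J)$ is the set of endpoints of $J$.

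We use the theorem of Edmonds and Rota \cite[Section~11.1]{Oxley}: if $f$ is an integer-valued, nondecreasing, submodular set function, then the sets $I$ with $|J|\le f(J)$ for all nonempty $J\subseteq I$ are the independent sets of a matroid. Thus the sparse edge sets form a matroid, a fact proved differently in~\cite{BLM}. A graph on a set $S$ with $|S|\ge2$ has rank at most $b(S)$, with equality if and only if it is rigid.

Part (a) of the next lemma is the usual Henneberg step. Part (b) is a version of the gluing lemmas in~\cite{KMT,BLM}.

\begin{lemma}\label{lem:glue}
Let $A$ and $B$ be blocks of $G$.
\begin{itemize}
\item[(a)] If $v\notin A$ has two neighbors in $A$, then $A\cup\{v\}$ is a block.
\item[(b)] If $|A\cap B|\ge2$, then $A\cup B$ is a block.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $j=b(A\cup\{v\})-b(A)\in\{1,2\}$. Add $j$ edges at $v$ to a minimally rigid spanning subgraph of $G[A]$. This gives $b(A\cup\{v\})$ edges. If $S\subseteq A$ and $|S|\ge2$, then $S\cup\{v\}$ spans at most $b(S)+j\le b(S\cup\{v\})$ of them, by submodularity. If $|S|=1$, it spans at most $1=b(S\cup\{v\})$. So the new graph is minimally rigid.

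(b) The graph $G[A]$ has the largest rank possible on $A$, so its closure in the matroid contains every pair in $A$. The same goes for $B$. Hence turning $A$ and $B$ into cliques does not change the rank of $G[A\cup B]$. The resulting graph is rigid: start from an edge inside $A\cap B$, and add the other vertices one at a time using (a).
\end{proof}

In the next lemma, $w$ may be any integer-valued function on $V$.

\begin{lemma}\label{lem:surplus}
\leavevmode
\begin{itemize}
\item[(a)] $L(G)$ and $K(G)$ are optimal, and $L(H)\subseteq L(G)$ for every subgraph $H$ of $G$.
\item[(b)] Lowering $w(v)$ by $1$ raises $D(G)$ by $\mathbf 1\{v\in L(G)\}$.
\item[(c)] For every edge $uv$ of $G$,
\[
D(G)-D(G-uv)=\mathbf 1\{u,v\in L(G-uv)\}=\mathbf 1\{u,v\in K(G)\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $S$ be optimal in $H$ and $T$ optimal in $G$. An edge of $H$ that lies in $S$ but not in $S\cap T$ lies in $S\cup T$ but not in $T$. Hence
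\[
0\ge\sigma_G(S\cup T)-\sigma_G(T)\ge\sigma_H(S)-\sigma_H(S\cap T)\ge0 .
\]
So $S\cup T$ is optimal in $G$, which gives $S\subseteq L(G)$, and $S\cap T$ is optimal in $H$. Taking $H=G$ completes the proof of (a).

Surpluses are integers. If some of them are raised by $1$, the maximum rises exactly when an optimal set is affected. If some are lowered by $1$, it drops exactly when all optimal sets are affected. With (a), this gives (b) and (c).
\end{proof}

The last lemma of this section leads from surplus to rigidity and back.

\begin{lemma}\label{lem:link}
\leavevmode
\begin{itemize}
\item[(a)] Let $S\ne\emptyset$ be optimal in $G[S]$. Then $S$ is a block, or $S$ contains a connected block $C$ with $e(C)\ge\frac32|C|$.
\item[(b)] If $A$ is a block of $G$, and $G'$ is obtained from $G$ by adding at least three new edges inside $A$, then $A\subseteq L(G')$.
\end{itemize}
\end{lemma}

\begin{proof}
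(a) Start from $G[S]$ and, as long as $D>0$, delete an edge inside $K$. Each deletion lowers both $D$ and $\sigma(S)$ by $1$. We end with a graph $H$ on $S$ that has $w(S)$ edges and satisfies $e_H(T)\le w(T)$ for all $T\subseteq S$. If $H$ is sparse, then $S$ is a block, because $w(S)\ge b(S)$.

Otherwise, choose a minimal set $C$ with $|C|\ge2$ and $e_H(C)\ge2|C|-2$. As $H$ is simple, $|C|\ge4$, so $e(C)\ge\frac32|C|$. By minimality, any $2|C|-3$ edges of $H[C]$ form a sparse graph, so $C$ is a block. Also by minimality, each nonempty $T\subsetneq C$ has $e_H(T)\le2|T|-2$. If $H[C]$ were disconnected, it would therefore have at most $2|C|-4$ edges.

(b) Let $j=w(A)-b(A)=(3-n_1(A))^+$. Form $H$ by adding $j$ of the new edges to a minimally rigid spanning subgraph of $G[A]$. For $T\subseteq A$ with $|T|\ge2$,
\[
e_H(T)\le b(T)+j\le b(T)+(3-n_1(T))^+=w(T),
\]
with equality for $T=A$. Hence $A=L(H)\subseteq L(G')$.
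\end{proof}

\section{Proof of Theorem~\ref{thm:orient}}\label{sec:orient}

We begin with some calculus. Since $F(\xi)\le\xi$, the function $\Phi_c$ tends to $-\infty$ and attains its maximum $M(c)$ on $[0,\infty)$. Let $\xi^-(c)$ and $\xi^+(c)$ be its smallest and largest maximizers.

\begin{lemma}\label{lem:calc}
\leavevmode
\begin{itemize}
\item[(a)] If $c<c^*$, then $M(c)=\xi^+(c)=0$. If $c>c^*$, then $M(c)>0$.
\item[(b)] If $q>1/2$ and $c>c^*$, then $\xi^-(c)\ge\xi^*$.
\item[(c)] If $q\le1/2$, then $\xi^+(c)\to0$ as $c\to c^*$.
\end{itemize}
\end{lemma}

\begin{proof}
From $\E(\Poi(\xi)-j)^+=\xi Q(\xi,j)-jQ(\xi,j+1)$ we get $F=\xi\varphi-\psi$. Moreover $F'=\varphi$ and $F''=e^{-\xi}(1-q+q\xi)$. Put $h=2F/\xi^2$, so that $h(0+)=1-q$ and
\begin{equation}\label{eq:h}
\Phi_c(\xi)=\frac{\xi^2}{2}\Bigl(h(\xi)-\frac1c\Bigr).
\end{equation}
The derivative $h'$ has the sign of $g=\xi F'-2F=2\psi-\xi\varphi$. We have $g(0)=g'(0)=0$ and
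\[
g''(\xi)=\xi F'''(\xi)=\xi e^{-\xi}(2q-1-q\xi).
\]

If $q\le1/2$, then $g<0$ on $(0,\infty)$, so $h$ decreases strictly from $1-q=1/c^*$. If $q>1/2$, then $g$ is first convex and positive, and then concave. It tends to $-\infty$, since $F'\le1$ and $F\ge\xi-2$. So $g$ has a single positive zero $\xi^*$, and $h$ is largest there, with $h(\xi^*)=\varphi(\xi^*)/\xi^*=1/c^*$.

In both cases $\sup h=1/c^*$, and~\eqref{eq:h} gives (a). For (b), if $\xi<\xi^*$ then $\Phi_c(\xi)\le\frac{\xi^2}{2}(\frac1{c^*}-\frac1c)<\Phi_c(\xi^*)$. For (c), note that $M(c)\ge0$, so that either $\xi^+(c)=0$ or $h(\xi^+(c))\ge1/c$.
\end{proof}

From now until Section~\ref{sec:key} we take $p=c/n$, so that $G_n=G(n,c/n)$.

\begin{proposition}\label{prop:limit}
For every $c>0$ and $\eps>0$, a.a.s.
\[
\Bigl|\frac{D_n}{n}-M(c)\Bigr|<\eps\qquad\text{and}\qquad \xi^-(c)-\eps<\frac{c\,|L(G_n)|}{n}<\xi^+(c)+\eps .
\]
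\end{proposition}

\begin{proof}
Let $\ell=\lfloor\sqrt n\rfloor$. Uniformly for $|k-n|\le\ell$, we have $pk\to c$, $X_k\le2c$ and $\E D_k=O(n)$. Lemma~\ref{lem:key}, with $\xi=\xi^+(c)$, therefore gives
\[
M(c)-o(1)\le\frac{\E D_k}{k}\le\E\,\Phi_c(X_k)+\E(X_k-X_{k-1})+o(1).
\]
Over this range of $k$, the increments $\E(X_k-X_{k-1})$ add up to at most $2c$. So we can find $k^-\in(n-\ell,n]$ and $k^+\in(n,n+\ell]$ at which the increment is at most $2c/\ell$.

As $\Phi_c\le M(c)$, for $k=k^\pm$ both $\E D_k/k$ and $\E\,\Phi_c(X_k)$ tend to $M(c)$. Thus the nonnegative variable $M(c)-\Phi_c(X_k)$ tends to $0$ in probability. So does the distance from $X_k$ to the set of maximizers of $\Phi_c$. Since $X_{k^-}\le X_n\le X_{k^+}$, the second claim follows.

In the same way, $\E D_n/n\to M(c)$. The Efron--Stein inequality~\cite{Steele} bounds the variance of a function of independent variables by half the sum of the expected squared changes when one variable is resampled. Changing one edge or one type changes $D_n$ by at most $1$, so $\operatorname{Var}D_n\le\binom n2p+n=O(n)$. Chebyshev's inequality gives the first claim.
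\end{proof}

We can now prove Theorem~\ref{thm:orient}, which is not needed for the other two theorems. If $c>c^*$, then $M(c)>0$, and a.a.s.\ $D_n>0$. If $c<c^*$, fix $c'\in(c,c^*)$ and let $N=\lfloor c'n/c\rfloor$. For $n<k\le N$ we have $\Phi_{pk}\le0$, $D_n\le D_k$ and $X_k\le X_N$. Summing~\eqref{eq:upper} over these $k$ yields
\[
(N-n)(1-p)\,\E D_n\le4N\,\E X_N .
\]
We may view $G_N$ as a subgraph of $G(N,c'/N)$, and $\xi^+(c')=0$. So Proposition~\ref{prop:limit} shows that the bounded variable $X_N$ tends to $0$ in probability. Hence $\E D_n\to0$, and a.a.s.\ $D_n=0$.\qed

\section{Surplus and rigidity: proof of Theorem~\ref{thm:main}}\label{sec:rigid}

Let $G=G(n,c/n)$. We need two standard facts. The first says that small sets are not dense; compare~\cite{Theran}.

\begin{lemma}\label{lem:small}
For all $c,\delta>0$ there is $\beta=\beta(c,\delta)>0$ such that a.a.s.\ every nonempty set $S$ with $e(S)\ge(1+\delta)|S|$ has $|S|>\beta n$.
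\end{lemma}

\begin{proof}
Let $a=e(ec)^{1+\delta}$, and choose $\beta$ with $ec\beta\le1$ and $a\beta^\delta\le1/2$. For $1\le s\le\beta n$, put $m=\lceil(1+\delta)s\rceil$. The probability that some set of size $s$ spans $m$ or more edges is at most
\[
\binom ns\binom{s^2}{m}\Bigl(\frac cn\Bigr)^m\le\Bigl(\frac{en}{s}\Bigr)^s\Bigl(\frac{ecs}{n}\Bigr)^{(1+\delta)s}=\bigl(a(s/n)^\delta\bigr)^s\le2^{-s}.
\]
For fixed $s$ this probability tends to $0$, so the sum over $s$ tends to $0$ by dominated convergence.
\end{proof}

The second says that one extra path goes unnoticed. Choose distinct vertices $v_1,\dots,v_5$ uniformly at random, independently of $G$. Let $G^+$ be the union of $G$ and the path $v_1v_2v_3v_4v_5$.

\begin{lemma}\label{lem:plant}
The total variation distance between the laws of $G^+$ and $G$ tends to $0$.
\end{lemma}

\begin{proof}
Given the path, $G^+$ is distributed as $G$ conditioned to contain it. So the law of $G^+$ has density $Z/\E Z$ with respect to that of $G$, where $Z$ is the number of paths on five vertices. We have $\E Z=\Theta(n)$. The variance of $Z$ is at most the expected number of ordered pairs of such paths with a common edge. This is $O(n)$, because the union of such a pair is a connected graph on at most eight vertices. Hence $\E|Z/\E Z-1|\to0$.
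\end{proof}

This gives an upper bound on the size of blocks.

\begin{lemma}\label{lem:size}
For every $c>0$ and $\eps>0$, a.a.s.\ $R_n<(\xi^+(c)/c+\eps)n$.
\end{lemma}

\begin{proof}
Let $r=(\xi^+(c)/c+\eps)n$. If $G$ has a block $A$ with $|A|\ge r$, the path falls inside $A$ with conditional probability at least $\eps^5-o(1)$. If in addition its four edges are new, then $A\subseteq L(G^+)$ by Lemma~\ref{lem:link}(b). Therefore
\[
\bigl(\eps^5-o(1)\bigr)\PP(R_n\ge r)-\frac{4c}{n}\le\PP\bigl(|L(G^+)|\ge r\bigr).
\]
The right-hand side tends to $0$ by Lemma~\ref{lem:plant} and Proposition~\ref{prop:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $c>c^*$ and $\delta=\frac12\min(M(c),1)>0$. By Proposition~\ref{prop:limit}, a.a.s.\ $L=L(G)$ has surplus at least $\delta n$. Surplus is additive over the connected components of $G[L]$. So the vertex set $S$ of one of them has $\sigma(S)\ge\delta|S|$, and hence $e(S)\ge(1+\delta)|S|$.

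The set $S$ is optimal in $G[S]$, since otherwise replacing it by a better subset would improve $L$. By Lemma~\ref{lem:link}(a), either $S$ or one of its subsets is a connected block $C$ with $e(C)\ge(1+\delta)|C|$. By Lemma~\ref{lem:small}, a.a.s.\ $R_n^C\ge\beta(c,\delta)n$.

(b) This is Lemma~\ref{lem:size}, since $\xi^+(c)=0$ for $c<c^*$.

(c) Let $\mathcal E$ be the event that two rigid components have at least $\eps n$ vertices each. On $\mathcal E$, let $A$ be a largest component and $B$ another one with $|B|\ge\eps n$. By Lemma~\ref{lem:glue}(b), $|A\cap B|\le1$. With conditional probability at least $\eps^5-o(1)$,
\[
v_1,v_3,v_5\in A\setminus B\qquad\text{and}\qquad v_2,v_4\in B\setminus A .
\]
In that case $A\cup\{v_2,v_4\}$ is a block of $G^+$, by Lemma~\ref{lem:glue}(a). It shares two vertices with $B$, so $A\cup B$ is a block of $G^+$. Since adding edges never decreases $R_n$,
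\[
\bigl(\eps^5-o(1)\bigr)(\eps n-1)\,\PP(\mathcal E)\le\E R_n(G^+)-\E R_n(G).
\]
The right-hand side is $o(n)$ by Lemma~\ref{lem:plant}, so $\PP(\mathcal E)\to0$.

If $A$ and $B$ are connected, so are all the unions formed above. The same argument therefore applies to maximal connected blocks, with $R_n^C$ in place of $R_n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cont}}\label{sec:cont}

Let $q>1/2$ and $c>c^*$. As $R_n$ increases with the graph, we may assume that $c\le c_1:=c^*+1$. By Proposition~\ref{prop:limit} and Lemma~\ref{lem:calc}(b), a.a.s.\ $|L(G)|\ge\xi^*n/(2c_1)$. By Lemma~\ref{lem:link}(a), either $L(G)$ is a block, or there is a block $C$ with $e(C)\ge\frac32|C|$. Viewing $G$ as a subgraph of $G(n,c_1/n)$, Lemma~\ref{lem:small} shows that a.a.s.\ every such $C$ has more than $\beta(c_1,\frac12)n$ vertices. So (a) holds with
\[
\alpha=\min\Bigl(\frac{\xi^*}{2c_1},\,\beta\bigl(c_1,\tfrac12\bigr)\Bigr),
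\]
which depends on $q$ only.

Let $q\le1/2$ and $\alpha>0$. By Lemma~\ref{lem:calc}(c), $\xi^+(c)/c<\alpha$ for all $c$ close enough to $c^*$. Lemma~\ref{lem:size} then gives (b).\qed

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

For a graph $G$ with $L=L(G)$, let $\nu(G)$ be the number of pairs $\{u,v\}$, adjacent or not, with $u,v\in L(G-uv)$. Every nonadjacent pair in $L$ is counted, so
\begin{equation}\label{eq:nu}
\nu(G)\ge\tfrac12|L|^2-\tfrac12|L|-e(L).
\end{equation}

\begin{proof}[Proof of~\eqref{eq:lower}]
For $t\in[0,1]$, consider a graph $G$ on $k$ vertices with edge probability $tp$. Replace each random type $w(v)$ by $w(v)-Z_v$, where the $Z_v$ are independent Poisson variables of mean $(1-t)\xi$. Let $y(t)=\E D(G)$. Then $y(1)=\E D_k$. At $t=0$ there are no edges, so $D(G)=\sum_v(Z_v-w(v))^+$ and $y(0)=kF(\xi)$.

The derivative of an expectation with respect to the mean of a Bernoulli variable is the expected effect of switching it from $0$ to $1$. For a Poisson variable, it is the expected effect of adding $1$. So Lemma~\ref{lem:surplus}(b,c) and~\eqref{eq:nu} give
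\begin{align*}
y'(t)=p\,\E\nu(G)-\xi\,\E|L|
&\ge\E\Bigl[\frac p2|L|^2-\xi|L|\Bigr]-\frac p2\,\E|L|-p\,\E e(L)\\
&\ge-\frac{\xi^2}{2p}-\frac{pk}{2}-\frac{(pk)^2}{2}.
\end{align*}
Integrating over $[0,1]$ yields~\eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:upper}]
Write $K=K(G_k)$ and $L_k=L(G_k)$. Let $d(v)$ be the degree of $v$ in $G_k[K]$, with $d(v)=0$ for $v\notin K$. Since $K$ is optimal,
\[
D_k+e(K)=2e(K)-w(K)=\sum_{v\in K}\bigl(d(v)-w(v)\bigr).
\]
By symmetry between the vertices, it follows that
\begin{equation}\label{eq:count}
\E D_k+\E e(K)\le k\,\E\bigl(d(k)-w(k)\bigr)^+ .
\end{equation}
By Lemma~\ref{lem:surplus}(c), an edge $uv$ lies in $K$ exactly when $u,v\in L(G_k-uv)$. The set $L(G_k-uv)$ is independent of whether $uv$ is present. We use this to estimate both sides of~\eqref{eq:count}.

\emph{The edges in $K$.} We have $\E e(K)=p\,\E\nu(G_k)$, and $e(L_k)=w(L_k)+D_k\le2|L_k|+D_k$. By~\eqref{eq:nu},
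\begin{equation}\label{eq:edges}
\E e(K)\ge\frac{\E X_k^2}{2p}-\frac52\,\E X_k-p\,\E D_k .
\end{equation}

\emph{The last vertex.} We have $d(k)\le Y+Y'$, where $Y$ counts the neighbors of $k$ in $L_{k-1}$, and $Y'$ counts the neighbors $u$ of $k$ with $u\in L(G_k-uk)\setminus L_{k-1}$. Both $L(G_k-uk)$ and $L_{k-1}$ are subsets of $L_k$, so
\[
\E Y'=p\sum_{u<k}\PP\bigl(u\in L(G_k-uk)\setminus L_{k-1}\bigr)\le p\,\E|L_k\setminus L_{k-1}|=\E(X_k-X_{k-1}).
\]

Given $G_{k-1}$ with its types, $Y$ is a sum of $|L_{k-1}|$ independent Bernoulli variables of mean $p$, and it is independent of $w(k)$. Replacing these summands, one at a time, by Poisson variables of mean $p$ can only increase the expectation of a convex function of the sum. Indeed, a convex $\chi$ satisfies $\chi(i)\ge\chi(0)+i(\chi(1)-\chi(0))$ for all integers $i\ge0$, with equality for $i=0,1$. Hence $\E(Y-w(k))^+\le\E F(X_{k-1})\le\E F(X_k)$, and
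\begin{equation}\label{eq:vertex}
\E\bigl(d(k)-w(k)\bigr)^+\le\E F(X_k)+\E(X_k-X_{k-1}).
\end{equation}
Inserting~\eqref{eq:edges} and~\eqref{eq:vertex} into~\eqref{eq:count} gives~\eqref{eq:upper}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} M.~Aizenman, R.~Sims and S.~L.~Starr, \emph{Extended variational principle for the Sherrington--Kirkpatrick spin-glass model}, Phys. Rev. B \textbf{68} (2003), 214403.

\bibitem{AS} V.~Anantharam and J.~Salez, \emph{The densest subgraph problem in sparse random graphs}, Ann. Appl. Probab. \textbf{26} (2016), 305--327.

\bibitem{BLM} J.~Barr\'e, M.~Lelarge and D.~Mitsche, \emph{On rigidity, orientability, and cores of random graphs with sliders}, Random Structures Algorithms \textbf{52} (2018), 419--453; arXiv:1412.1004.

\bibitem{CSW} J.~A.~Cain, P.~Sanders and N.~Wormald, \emph{The random graph threshold for $k$-orientability and a fast algorithm for optimal multiple-choice allocation}, Proc. SODA 2007.

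\bibitem{CEGHR} A.~Coja-Oghlan, A.~A.~Erg\"ur, P.~Gao, S.~Hetterich and M.~Rolvien, \emph{The rank of sparse random matrices}, arXiv:1906.05757.

\bibitem{FR} D.~Fernholz and V.~Ramachandran, \emph{The $k$-orientability thresholds for $G_{n,p}$}, Proc. SODA 2007.

\bibitem{FL} S.~Franz and M.~Leone, \emph{Replica bounds for optimization problems and diluted spin systems}, J. Stat. Phys. \textbf{111} (2003), 535--564.

\bibitem{Guerra} F.~Guerra, \emph{Broken replica symmetry bounds in the mean field spin glass model}, Comm. Math. Phys. \textbf{233} (2003), 1--12.

\bibitem{Hakimi} S.~L.~Hakimi, \emph{On the degrees of the vertices of a directed graph}, J. Franklin Inst. \textbf{279} (1965), 290--308.

\bibitem{KMT} S.~P.~Kasiviswanathan, C.~Moore and L.~Theran, \emph{The rigidity transition in random graphs}, Proc. SODA 2011; arXiv:1010.3605.

\bibitem{Laman} G.~Laman, \emph{On graphs and rigidity of plane skeletal structures}, J. Engrg. Math. \textbf{4} (1970), 331--340.

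\bibitem{Lelarge} M.~Lelarge, \emph{A new approach to the orientation of random hypergraphs}, Proc. SODA 2012.

\bibitem{Oxley} J.~Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.

\bibitem{Peled} Y.~Peled, \emph{On the $d$-rigidity phase transition in random graphs}, arXiv:2605.25711.

\bibitem{Steele} J.~M.~Steele, \emph{An Efron--Stein inequality for nonsymmetric statistics}, Ann. Statist. \textbf{14} (1986), 753--758.

\bibitem{ST} I.~Streinu and L.~Theran, \emph{Slider-pinning rigidity: a Maxwell--Laman-type theorem}, Discrete Comput. Geom. \textbf{44} (2010), 812--837.

\bibitem{Theran} L.~Theran, \emph{Rigid components of random graphs}, arXiv:0812.0872.

\end{thebibliography}

\end{document}
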